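\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\WF{\mathrm{WF}}
\newcommand\WFb{\mathrm{WF}_{\mathrm b}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cc{\mathsf c}
\newcommand\sn{\mathsf s}
\newcommand\st{\mathsf t}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[At and beyond the Breitenlohner--Freedman bound]{The wave equation on asymptotically anti-de Sitter spaces at and beyond the Breitenlohner--Freedman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
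Vasy proved well-posedness and propagation of singularities for $(\Box_g+\lambda)u=f$ on asymptotically anti-de Sitter spaces when $\lambda<(n-1)^2/4$. We treat all remaining real $\lambda$, with real boundary conditions. At $\lambda=(n-1)^2/4$ both results persist. For larger $\lambda$, singularities in the characteristic set still follow generalized broken bicharacteristics, but elliptic regularity is replaced by propagation along the space-like geodesics of a boundary metric selected by the boundary condition. All space-like and null geodesics of this metric carry singularities locally, and the Melrose--Sj\"ostrand refinement at diffractive points is false. Moreover, for generic smooth sources the forward problem has no local solution. Thus $\lambda\le(n-1)^2/4$ is the exact range of well-posedness.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a manifold of dimension $n\ge2$ with boundary $Y$. A metric $g$ on $X^\circ$ is asymptotically anti-de Sitter (AdS) if, for a boundary defining function $x$, $\hat g=x^2g$ is a smooth metric of signature $(1,n-1)$ on $X$ whose dual $\hat G$ satisfies $\hat G(dx,dx)=-1$ at $Y$. Every metric $g_0$ in the induced conformal class on $Y$ arises from an $x$ such that, on a collar,
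\[
\hat g=-dx^2+g_x,
\]
with $g_x$ a smooth family of Lorentzian metrics on $Y$. (The proof of \cite[Lemma 5.2]{GL} does not use the signature.) We fix such an $x$ and study $P=\Box_g+\lambda$, where the principal symbol of $\Box_g$ is the dual metric.

For $\lambda<(n-1)^2/4$, the Breitenlohner--Freedman bound, Vasy \cite[Theorems 1.3, 1.5]{V} proved that the forward Dirichlet problem is well-posed and that singularities propagate along generalized broken bicharacteristics (GBB). Well-posedness was also studied by Holzegel \cite{Hol}, and by Warnick \cite{W} for Neumann and Robin conditions. Gannot and Wrochna \cite{GW} and Dappiaggi and Marta \cite{DM} extended the propagation theorem to other boundary conditions. All these works assume the strict inequality.

The results known to us for $\lambda\ge(n-1)^2/4$ use separation of variables. On exact AdS space, Ishibashi and Wald \cite{IW} found the admissible dynamics at the bound and showed that beyond it the spatial operator is unbounded below. The radial operator then has a geometric sequence of negative eigenvalues \cite{Ca,DR}, which appears in the physics literature as a tower of tachyons \cite{KLSS}. Here we consider arbitrary asymptotically AdS metrics and
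\[
\lambda=(n-1)^2/4+\mu^2,\qquad \mu\ge0 .
\]

We first describe the boundary conditions. Put $\cc(x)=\cos(\mu\log x)$ and $\sn(x)=\mu^{-1}\sin(\mu\log x)$, with $\sn=\log x$ if $\mu=0$. For a distribution $u$ on $X^\circ$ and $f=Pu$, let
\[
\tilde u=x^{1-n/2}u,\qquad\tilde f=x^{-1-n/2}f .
\]
In a boundary chart $(x,y)$ we write $L^2H^m$ for $L^2(dx;H^m_y)$. Suppose that near each point of $Y$ we have $\tilde u,\tilde f\in L^2H^{-N}$ for some $N$. Then, by Section \ref{s:bdy},
\begin{equation}\label{e:asy}
u=x^{(n-1)/2}\big(\cc(x)u_0+\sn(x)u_1+o(1)\big)
\end{equation}
with distributions $u_0,u_1$ on $Y$. We fix one of the conditions
\[
\text{(R)}\quad u_0=0,\qquad\qquad\text{(D)}\quad u_1=0\ \ (\text{only for }\mu=0),
\]
and call $u$ \emph{admissible} if it also satisfies this condition. Rescaling $x$ by a function on $Y$ shifts $\log x$. Hence (R), as $g_0$ varies, gives locally every condition $\alpha u_0+\beta u_1=0$ with smooth real $(\alpha,\beta)\neq0$, provided $\alpha\ne0$ when $\mu=0$. In this sense the boundary condition selects $g_0$, up to constant factors.

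Neither term of \eqref{e:asy} lies in the space $H^1_0$ used in \cite{V}, so we measure regularity relative to $L^2$, in the tangential manner of \cite{MS}. The set $\WFb^m(v)$ is the union of the Sobolev wave front set $\WF^m(v)$ over $X^\circ$ and a subset of $T^*Y\setminus o$. A point $q\in T^*Y\setminus o$ is not in it if $Av\in L^2H^m$ for small $x$, for some $A\in\Psi^0(Y)$ elliptic at $q$. For $m=\infty$, one $A$ and one $x$-interval must serve for all orders.

Write covectors as $\xi\,dx+\zeta\,dy$. Let $r(x,y,\zeta)$ be the dual metric function of $g_x$, and $r_0=r|_{x=0}$. The sets where $r_0>0$, $r_0=0$, $r_0<0$ in $T^*Y\setminus o$ are denoted by $\cH$, $\cG$, $\cE$. The compressed characteristic set is $\dot\Sigma=\Sigma\cup\cH\cup\cG$, where $\Sigma$ is the characteristic set over $X^\circ$. A \emph{ray} is either a GBB in $\dot\Sigma$ in the sense of \cite{V} (see Section \ref{s:gbb}), or an integral curve of $H_{r_0}$ in $\cE$, that is, a lifted space-like geodesic of $g_0$.

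\begin{thm}\label{t:prop}
Suppose that $\lambda\ge(n-1)^2/4$, that $u$ is admissible with $Pu=f$, and that $m\in\RR\cup\{\infty\}$. Then
\[
\WFb^m(\tilde u)\setminus\WFb^{m-1}(\tilde f)
\]
is a union of rays, maximally extended in the complement of $\WFb^{m-1}(\tilde f)$. If $\lambda=(n-1)^2/4$, then $\WFb^m(\tilde u)\setminus\dot\Sigma\subset\WFb^{m-2}(\tilde f)$, so only GBB occur.
\end{thm}

Together with \cite{V}, this gives propagation along GBB in $\dot\Sigma$ for every real $\lambda$, with the optimal gain of one derivative over the source.

For the global problem we use the hypotheses (TF) and (PT) of \cite{V}: there is a proper function $t\in C^\infty(X)$, with time-like differential, that maps every maximal GBB onto $\RR$. For $\mu=0$ let $\phi>0$ be smooth on $X^\circ$ and equal near $Y$ to $x^{1/2}$ under (D), and to $x^{1/2}|\log x|$ under (R).

\begin{thm}\label{t:wp}
Assume (TF), (PT) and $\lambda=(n-1)^2/4$. If $\tilde f\in L^2_{\rm loc}(X)$ is supported in $t\ge t_0$, then $Pu=f$ has a unique admissible solution supported in $t\ge t_0$. For compact $K\subset X$ there are a compact $K'$ and a constant $C$, independent of $f$, such that $z=\tilde u/\phi$ satisfies
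\[
\int_K\phi^2(|z|^2+|dz|^2)\,d\hat g\le C\int_{K'}|\tilde f|^2\,d\hat g,
\]
with $|dz|$ measured in a smooth Riemannian metric on $X$. If $\WFb^{m-1}(\tilde f)=\emptyset$, then $\WFb^m(\tilde u)=\emptyset$.
\end{thm}

This range of $\lambda$ cannot be enlarged on any asymptotically AdS space.

\begin{thm}\label{t:ill}
Suppose $\lambda>(n-1)^2/4$. Let $p_0\in Y$, let $t$ have time-like differential and vanish at $p_0$, and let $K$ be a small compact neighborhood of $p_0$. Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in $K\cap\{t\ge0\}$ and vanishing to infinite order at $Y$. For $f$ outside a meagre subset of $\mathcal F$, there is no neighborhood of $p_0$ on which $Pu=f$ has an admissible solution vanishing in $t<0$.
\end{thm}

The GBB of \cite{V} may creep along $Y$ at diffractive points, the points of $\cG$ where $\pa_xr>0$. For the smooth Dirichlet problem, singularities do not follow such curves \cite{MS}. Pham \cite{Ph} proved the same in an AdS model below the bound, and \cite{GW} suggests that this holds more generally. Beyond the bound, the creeping rays are needed, as are the space-like ones.

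\begin{thm}\label{t:sharp}
Suppose $\lambda>(n-1)^2/4$.

(i) Let $q_0\in\cE\cup\cG$, and let $\gamma$ be the integral curve of $H_{r_0}$ through $q_0$. Near the base point of $q_0$ there is an admissible $u$, smooth in $X^\circ$, with $\WFb^\infty(\tilde f)=\emptyset$ and $\WFb^\infty(\tilde u)=\RR_+\gamma$.

(ii) For $n=4$ there are an asymptotically AdS metric, an admissible solution of $Pu=0$, and a bicharacteristic tangent to $Y$ at a diffractive point, whose outgoing half lies in $\WF(u)$ while its incoming half is disjoint from $\WF(u)$.
\end{thm}

We do not claim that each individual GBB is the wave front set of a solution. Theorem \ref{t:ill} says nothing about complex or non-local boundary conditions.

For $\mu>0$ two ingredients of \cite{V} are lost: the Dirichlet form does not control the normal derivative, and $xD_x$ does not preserve the boundary condition. We use only commutants acting in $y$, together with an ordinary differential estimate in $x$ that ignores the boundary condition. For propagation, the boundary condition enters only through the vanishing of the flux at $Y$.

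The paper is organized as follows. Section \ref{s:bdy} treats the boundary asymptotics, and Section \ref{s:en} deduces Theorem \ref{t:wp} from Theorem \ref{t:prop}. Sections \ref{s:psdo} and \ref{s:gbb} contain the microlocal and geometric tools. Sections \ref{s:ell} and \ref{s:prop} prove Theorem \ref{t:prop}, and Section \ref{s:waves} proves Theorems \ref{t:ill} and \ref{t:sharp}.

\section{Boundary asymptotics and a Poincar\'e inequality}\label{s:bdy}

In a boundary chart let $J=|\det g_x|^{1/2}$, $w=J^{1/2}\tilde u$ and $F=J^{1/2}\tilde f$. We have $x^{-2}\Box_g=-\varrho^{-1}\pa_i\varrho\,\hat G^{ij}\pa_j$ with $\varrho=x^{2-n}J$. Conjugation by $\varrho^{1/2}$ turns $Pu=f$ into
\begin{equation}\label{e:P}
\cP w:=(R-L+x^{-1}b)w=F,\qquad L=D_x^2-\frac{\mu^2+1/4}{x^2},
\end{equation}
where $R=\sum D_{y_j}g_x^{jk}D_{y_k}$ and $b$ is smooth and real. Primes denote $x$-derivatives.

\begin{lemma}\label{l:ode}
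Let $v\in H^2_{\rm loc}((0,1])$ take values in a Hilbert space, and suppose that $x|Lv|\le C_0|v|+\beta$ with $\beta\in L^2(0,1)$. Then
\begin{equation}\label{e:ode}
|v|+x|v'|\le Cx^{1/2}\langle\log x\rangle^2\big(|v(1)|+|v'(1)|+\|\beta\|_{L^2}\big),
\end{equation}
with $C$ depending only on $C_0$ and $\mu$. If $x^{1/4}Lv\in L^2$, then
\begin{equation}\label{e:exp}
x^{-1/2}v=\cc v_0+\sn v_1+O(x^{1/2}),
\end{equation}
and $x\pa_x$ applied to the remainder is also $O(x^{1/2})$. The coefficients $v_0,v_1$ are bounded by a multiple of $|v(1)|+|v'(1)|+\|x^{1/4}Lv\|_{L^2}$.
\end{lemma}

\begin{proof}
The function $W=x^{-1/2}v$ satisfies $(x\pa_x)^2W+\mu^2W=-x^{3/2}Lv$, so
\[
W(x)=\cc(x)W(1)+\sn(x)W'(1)+\int_x^1\sn(x/s)\,s^{1/2}Lv(s)\,ds .
\]
Here $|\sn(x/s)|\le|\log x|$, $s^{1/2}|Lv|\le C_0|W|+s^{-1/2}\beta$, and $\int_x^1s^{-1/2}\beta\le|\log x|^{1/2}\|\beta\|$. Gronwall's inequality for $\langle\log x\rangle^{-2}|W|$ bounds $W$, and differentiating the formula bounds $xW'$. For \eqref{e:exp}, use $\sn(x/s)=\sn(x)\cc(s)-\cc(x)\sn(s)$ and extend the integral to $0$.
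\end{proof}

If $w,F\in L^2H^{-N}$, then $xLw\in L^2H^{-N-2}$ by \eqref{e:P}. So \eqref{e:ode} holds in $H^{-N-2}$, and then $x^{1/4}Lw\in L^2H^{-N-2}$. This proves \eqref{e:asy}, and shows that admissibility is preserved under limits of $(w,F)$ in $L^2H^{-N}$. By \eqref{e:exp}, the Wronskian of two functions satisfying the boundary condition tends to $0$ at $Y$. Thus Green's formula for $\cP$ has no boundary term.

\begin{lemma}\label{l:hardy}
Let $\mu=0$, and let $\ep$ be small. If $z$ vanishes for $x\ge\ep$, then
\begin{equation}\label{e:hardy}
\int x^{-1}\phi^2|z|^2\,dx\le C\ep\int\phi^2|z'|^2\,dx .
\end{equation}
If $v$ vanishes for $x\ge\ep$, has $x^{1/4}Lv\in L^2$ and satisfies the boundary condition, then $\int\langle Lv,v\rangle\,dx\ge0$.
\end{lemma}

\begin{proof}
Since $\int_0^xs^{-1}\phi^2\,ds\le C\phi(x)^2$, the left side of \eqref{e:hardy} is at most $2C\int\phi^2|z||z'|$. Now apply the Cauchy--Schwarz inequality. Next, $L\phi=0$, so $\int\langle Lv,v\rangle=\int\phi^2|(v/\phi)'|^2$; the boundary term vanishes by \eqref{e:exp}.
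\end{proof}

\section{Energy estimates}\label{s:en}

We use the twisting method of \cite{W}, with twisting function $\phi$. Nothing in this section is used later.

\begin{proof}[Proof of Theorem \ref{t:wp}, assuming Theorem \ref{t:prop}]
For $z=\tilde u/\phi$ the equation reads
\begin{equation}\label{e:tw}
-\phi^{-2}\operatorname{div}_{\hat g}(\phi^2\nabla z)+qz=\tilde f/\phi .
\end{equation}
The function $q$ is real. Since $L\phi=0$, it is $O(x^{-1})$, as are its derivatives along vector fields tangent to $Y$. By \eqref{e:exp}, $\phi^2\pa_xz$ tends to $u_1$ in case (D) and to $u_0$ in case (R). So our boundary condition is the natural one for the weak form of \eqref{e:tw}, with test functions in $C_c^\infty(X)$.

By \cite[Section 4]{V}, for each $\delta>0$ there is a proper function $\tau$ with time-like differential such that $|\tau-t|<\delta$ and $\nabla\tau$ is tangent to $Y$. The normalized gradient flow identifies $X$ with $\RR_\tau\times S$, where $S$ is compact, and $\hat g$ has no mixed terms. As $\pa_\tau$ is tangent to $Y$, the $\tau$-derivatives of $\log\phi$ are bounded. Therefore $\mathsf H=L^2(S,\phi^2)$ and $\mathsf V=H^1(S,\phi^2)$ do not depend on $\tau$. Since $\phi$ increases with $x$ near $Y$, translation and mollification show that $C^\infty(S)$ is dense in $\mathsf V$.

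The weak form of \eqref{e:tw} is now
\[
\pa_\tau\big(c_\tau(\pa_\tau z,\psi)\big)+a_\tau(z,\psi)=(F_\tau,\psi)_{\mathsf H},\qquad\psi\in\mathsf V,
\]
with $F_\tau\in L^2_{\rm loc}(\RR;\mathsf H)$. The Hermitian forms $c_\tau$ on $\mathsf H$ and $a_\tau$ on $\mathsf V$ are $C^1$ in $\tau$, and $c_\tau$ is coercive. By \eqref{e:hardy}, $a_\tau$ is coercive after adding a multiple of the $\mathsf H$ inner product. Under these hypotheses there is, on every bounded interval, a unique solution with zero initial data such that $z\in L^2(\mathsf V)$ and $\pa_\tau z\in L^2(\mathsf H)$, and it depends continuously on $F_\tau$ \cite[Chapter XVIII, \S5]{DL}. This gives an admissible solution, supported in $t\ge t_0-2\delta$, which satisfies the estimate.

Now let $u$ be any admissible solution vanishing for sufficiently negative $t$. Every maximal GBB enters the region where $u=0$, so Theorem \ref{t:prop} gives the last assertion. If $f=0$, then $u$ is smooth in $X^\circ$, and \eqref{e:exp} holds in $H^2_y$. It follows that $z$ and $\pa_yz$ are bounded, and that $\pa_xz=O(x^{-1/2})$, in $L^2_y$. So $z$ is a weak solution in the class above, and $z=0$. This proves uniqueness, and letting $\delta\to0$ gives the support property.
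\end{proof}

\section{Tangential pseudodifferential operators}\label{s:psdo}

We now work in a chart $[0,x_0)\times U$, with $w$ admissible. After cutting off $w$ in $y$ and extending the coefficients, we may assume that $w,F\in L^2((0,x_0);H^{-N}(\RR^{n-1}))$. Let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_y$ at fixed $x$, and $\|\cdot\|$ and $(\cdot,\cdot)$ to $L^2$ in all variables. With a small parameter $h>0$, equation \eqref{e:P} is
\begin{equation}\label{e:h}
h^2w''+h^2Rw+Vw=h^2F,\qquad V=h^2\big((\mu^2+\tfrac14)x^{-2}+bx^{-1}\big).
\end{equation}
Let $\Op(a)=a^{\rm w}(x,y,hD_y)$ be the Weyl quantization in $y$ \cite[Chapter 4]{Z}, so $h^2R=\Op(r)+O(h^2)$.

We write $O_k$ for any function $\alpha(h)$ such that $h^{-k}\alpha\in L^2(dh/h)$ near $h=0$. Thus $h^aO_k=O_{k+a}$. For $\Omega$ open in $[0,x_0)\times(T^*U\setminus o)$, we say that $w$ is \emph{$k$-regular on $\Omega$} if $\|\Op(a)w\|=O_k$ for all $a\in C_c^\infty(\Omega)$. This property is local, and a single such estimate implies it on $\{a\ne0\}$.

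By Littlewood--Paley theory, $w$ is $(-N)$-regular everywhere, and $q\notin\WFb^k(w)$ if and only if $w$ is $k$-regular near $(0,q)$. The interior wave front set has the same description, with quantization in all variables. In particular, if $w$ is $k$-regular on $\Omega$, then $\WF^k(w)$ has no point with $(x,y,\zeta)\in\Omega$.

Below, $B$ denotes the quantization of a function in $C_c^\infty(\Omega)$ equal to $1$ near the supports of the symbols at hand. Remainders in the symbol calculus factor through $B$ on either side, modulo $O(h^\infty)$ smoothing operators. By \eqref{e:ode} the latter contribute $O(h^\infty)$ to all our estimates, and we omit them.

\begin{lemma}\label{l:apriori}
Suppose that $w$ is $k$-regular and $F$ is $(k-2)$-regular on $\Omega$. For $a\in C_c^\infty(\Omega)$,
\[
\big\|(h/x)^{1/2}\Op(a)w\big\|+\Big\|\frac{xh}{x+h}\Op(a)w'\Big\|=O_k .
\]
\end{lemma}

\begin{proof}
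By a partition of unity it suffices to estimate $v=\Op(a_0)w$ on a compact $x$-interval $I$, where $a_0$ is independent of $x$ and $I\times\supp a_0\subset\Omega$. By \eqref{e:P}, $v$ and $x(x+h)^{-1}h^2Lv$ are $O_k$ in $L^2$ over a slightly larger interval. In the variable $\rho=x/h$, the operator $h^2L$ becomes $L$. On $\rho\ge1/2$, the $L^2$ norms of $v$ and $\pa_\rho^2v$ control that of $\pa_\rho v$, as well as the Cauchy data at $\rho=1$. On $\rho\le1$, apply \eqref{e:ode} with $C_0=0$.
\end{proof}

\begin{lemma}\label{l:flux}
Under the same hypotheses, let $\st\in C_c^\infty(\Omega)$ be real with $\pa_x\st=0$ at $x=0$, and let $T=\Op(\st)$. Then, uniformly in $\ell$,
\begin{multline*}
\im\langle hw',Tw\rangle\big|_{x=\ell}\\
=\int_0^\ell\Big(h\im\langle F,Tw\rangle-\tfrac12\langle\Op(H_r\st)w,w\rangle+\im\langle hw',T'w\rangle\Big)dx+hO_k^2,
\end{multline*}
where $H_r$ is the Hamilton vector field in $(y,\zeta)$.
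\end{lemma}

\begin{proof}
As $T$ is self-adjoint, \eqref{e:exp} and the boundary condition show that the left side tends to $0$ as $\ell\to0$. Differentiate it and use \eqref{e:h}. For self-adjoint $S$ we have $\im\langle Sw,Tw\rangle=\frac i2\langle[S,T]w,w\rangle$. The term $h^2R$ gives $H_r\st$, and the $x^{-2}$ term commutes with $T$. The term $h^2b/x$ contributes at most $Ch\|(h/x)^{1/2}Bw\|^2=hO_k^2$.
\end{proof}

\section{Generalized broken bicharacteristics}\label{s:gbb}

We give $\dot\Sigma\cup\cE$ the topology of the b-cotangent bundle, with coordinates $(x,y,x\xi,\zeta)$. By Section \ref{s:psdo}, $\WFb^m(w)$ intersects it in a closed set. Bicharacteristics of $\hat G=r-\xi^2$ satisfy $\dot x=-2\xi$, $\dot\xi=-\pa_xr$ and $(\dot y,\dot\zeta)=H_r$. By \cite[Lemma 6.1]{V}, a continuous curve in $\dot\Sigma$ is a GBB if and only if:
\begin{enumerate}
\item over $X^\circ$ it is a bicharacteristic;
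\item it lies in $\cH$ only at isolated times;
\item at points of $\cG$ it is differentiable, the derivatives of $x$ and $x\xi$ vanish, and $(\dot y,\dot\zeta)=H_{r_0}$.
\end{enumerate}

Fix $C_0$. A \emph{$\delta$-jump} joins $q'\in\dot\Sigma\cup\cE$ to $q\in T^*Y\setminus o$, where $r_0(q)\le\delta$ and
\begin{equation}\label{e:jump}
x(q')\le C_0\delta,\qquad|(y,\zeta)(q')-\exp(-\delta H_{r_0})q|\le C_0\delta^2 .
\end{equation}
We regard it as a path of duration $\delta$, linear in $(x,y,x\xi,\zeta)$.

\begin{lemma}\label{l:lim}
Let $\gamma_j$, defined on $[-\ep,0]$, be finite concatenations of ray segments and $\delta_j$-jumps, where $\delta_j\to0$. Suppose that the segments and the endpoints of the jumps lie in a compact set $K\subset\dot\Sigma\cup\cE$ over the chart. Then a subsequence converges uniformly to a ray in $K$.
\end{lemma}

\begin{proof}
The $\gamma_j$ are uniformly Lipschitz, and $(\dot y,\dot\zeta)=H_r+O(\delta_j)$ almost everywhere. So a subsequence converges to a Lipschitz curve $\gamma$ in $K$, along which $(y,\zeta)$ is $C^1$ with derivative $H_r$. The set of times at which $\gamma\in\cE$ is open, and $r_0\circ\gamma$ is locally constant on it. Hence it is empty or the whole interval, and in the latter case we are done.

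If $\gamma(s_0)\in\Sigma\cup\cH$, then on a fixed neighborhood of $s_0$ the $\gamma_j$, for large $j$, have no jumps and at most one reflection, which is transversal. This gives (1) and (2). If $\gamma(s_0)\in\cG$, then $r\circ\gamma=O(|s-s_0|)$. Wherever $x>0$ we thus have $|\dot x|=2r^{1/2}=O(|s-s_0|^{1/2})$. So $x$ and $x\xi$ are $O(|s-s_0|^{3/2})$, which gives (3).
\end{proof}

\section{Microlocal elliptic regularity}\label{s:ell}

We first relate tangential regularity to the interior wave front set.

\begin{lemma}\label{l:int}
Suppose that $\Omega\subset\{x>0\}$ and that $F$ is $(m-2)$-regular on $\Omega$.

(i) If no point of $\Sigma$ over $\Omega$ is in $\WF^m(w)$, then $w$ is $m$-regular on $\Omega$.

(ii) Suppose that $r>0$ and $w$ is $(m-1)$-regular on $\Omega$, and let $a\in C_c^\infty(\Omega)$. If no point over $\supp a$ with $\xi=\pm\sqrt r$ (one fixed sign) is in $\WF^m(w)$, then $\|\Op(a)hD_xw\pm\Op(a\sqrt r)w\|=O_m$.
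\end{lemma}

\begin{proof}
In (i) we may assume by induction that $w$ is $(m-1)$-regular; let $a\in C_c^\infty(\Omega)$. Write $a$ in case (i), and $a(\xi\pm\sqrt r)$ in case (ii), as $c+e(\xi^2-r)$. Here $c$ has compact support disjoint from $\WF^m(w)$, the symbol $e$ has order $-1$ in $\xi$, and both are supported over $\supp a$. Quantize in all variables. The term $c$ contributes $O_m$, and the remainders contribute $O(h)\|Bw\|=O_m$. Finally, $(h^2D_x^2-h^2R)w=Vw-h^2F$, with $V=O(h^2)$, contributes $O_m$.
\end{proof}

\begin{prop}\label{p:ell}
If $\mu=0$, then $\WFb^m(w)\cap\cE\subset\WFb^{m-2}(F)$.
\end{prop}

\begin{proof}
Suppose that $F$ is $(m-2)$-regular on a small neighborhood $\Omega$ of a point of $\cE$, on which $r\le-2c<0$. Assume inductively that $w$ is $k$-regular on $\Omega$, with $k=m-1/2$. Let $v=\chi(x)\Op(a)w$, where $a$ is independent of $x$, $\chi=1$ near $0$, and $\chi a\in C_c^\infty(\Omega)$. By Lemma \ref{l:hardy}, \eqref{e:P} and Lemma \ref{l:apriori},
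\[
0\le h^2(Lv,v)\le(h^2Rv,v)+O_m\|v\|+hO_k^2\le-c\|v\|^2+O_m\|v\|+O_m^2 .
\]
Thus $\|v\|=O_m$. Together with Lemma \ref{l:int}(i), this gives $m$-regularity on all of $\Omega$, which also covers $m=\infty$.
\end{proof}

\section{Propagation of singularities}\label{s:prop}

We prove an estimate at hyperbolic points, then a tangential estimate valid at every boundary point, and then Theorem \ref{t:prop}. In the two propositions $m$ is finite.

\begin{prop}[Hyperbolic propagation]\label{p:hyp}
Let $q_0\in\cH\setminus\WFb^{m-1}(F)$. If one of the two bicharacteristics with endpoint $q_0$ misses $\WF^m(w)$ near $q_0$, then $q_0\notin\WFb^m(w)$.
\end{prop}

\begin{proof}
By induction we may assume that $w$ is $k$-regular, $k=m-1/4$, and $F$ is $(m-1)$-regular on $\Omega=[0,2x_1)\times\omega$. Here $\omega$ is a neighborhood of $q_0$, and $r>0$ near $\overline\Omega$. Extend $\sqrt r$ from $\Omega$ to a symbol $\kappa\ge c>0$, bounded with all its derivatives, and let $\Lambda=\Op(\kappa)$.

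\emph{Step 1: a bound uniform in $x$.} Let $a\in C_c^\infty(\omega)$ and $v=\Op(a)w$. On $(0,x_1]$, equation \eqref{e:h} gives
\[
h^2v''+\Lambda^2v=-Vv+h\beta,\qquad|\beta|\le Ch|BF|+C(1+h^2/x)|Bw|,
\]
so $\|x(x+h)^{-1}\beta\|=O_k$. The energy $e^2=|hv'|^2+|\Lambda v|^2$ satisfies
\[
|(e^2)'|\le C(1+hx^{-2})e^2+2|\beta|e .
\]
By Lemma \ref{l:apriori}, $e=O_k$ at some point of $[x_1/2,x_1]$. Since $\int_h^\infty hx^{-2}dx=1$, Gronwall's inequality gives $\sup_{[h,x_1]}e=O_k$.

In the variable $\rho=x/h\le1$ we have $\rho|Lv|\le C|v|+h\rho|\beta|$, and the last term is $h^{1/2}O_k$ in $L^2(d\rho)$. By \eqref{e:ode},
\begin{equation}\label{e:sup}
\sup_{0<x\le x_1}|\Op(a)w|+\sup_{h\le x\le x_1}|\Op(a)hw'|=O_k .
\end{equation}
By factorization, this holds also for $a\in C_c^\infty([0,x_1]\times\omega)$.

\emph{Step 2: transport.} Let $M=\Op(\pa_x\kappa/(2i\kappa))$ and $w_\pm=(hD_x\pm\Lambda+hM)w$. Microlocally on $\Omega$,
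\[
(hD_x\mp\Lambda-hM)w_\pm=Vw-h^2F+O(h^2)w .
\]
Take a real $a_0\in C_c^\infty(\omega)$ with $a_0(q_0)=1$. Solve $\pa_xa_\pm=\pm H_\kappa a_\pm$ with $a_\pm|_{x=0}=a_0$, so that $a_\pm$ is constant along the bicharacteristics with $\xi=\pm\sqrt r$. If $x_1$ and $\supp a_0$ are small, then $a_\pm$ is supported in $\omega$ for $x\le x_1$.

The commutator of $A_\pm=\Op(a_\pm)$ with $hD_x\mp\Lambda-hM$ is $O(h^2)$. As $\Lambda$ is self-adjoint, \eqref{e:sup} gives, on $[h,x_1]$,
\[
\big|\pa_x|A_\pm w_\pm|\big|\le C|A_\pm w_\pm|+Ch|BF|+hx^{-2}O_k .
\]
Put $\ell=h^{1/2}$. Integrating, we find
\begin{equation}\label{e:tr}
|A_\pm w_\pm|(x)\le C|A_\pm w_\pm|(\bar x)+O_m\qquad\text{uniformly for }x,\bar x\in[\ell,x_1].
\end{equation}
Suppose the regular bicharacteristic has $\xi>0$; the other case is identical. For small $\supp a_0$, Lemma \ref{l:int}(ii) shows that $A_+w_+$ is $O_m$ in $L^2$ over some interval in $(0,x_1)$. Hence $\sup_{[\ell,x_1]}|A_+w_+|=O_m$.

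\emph{Step 3: reflection.} Apply Lemma \ref{l:flux} with $\st=a_0^2\sqrt{r_0}$ on $x\le x_1$. By \eqref{e:sup} and $\ell^{1/2}O_k=O_m$, we obtain $\im\langle hw',Tw\rangle|_{x=\ell}=O_m^2$. At $x=\ell$ we have $a_\pm=a_0+O(\ell)$, so
\[
|A_+w_+|^2-|A_-w_-|^2=4\im\langle hw',Tw\rangle+\ell\,O_k^2=O_m^2 .
\]
By \eqref{e:tr}, $\sup_{[\ell,x_1]}|A_-w_-|=O_m$ as well.

Let $a$ be supported near $(0,q_0)$, where $a_+a_-\ne0$. Since $2\Lambda w=w_+-w_-$, ellipticity gives $|\Op(a)w|=O_m$ uniformly on $[\ell,x_1]$. By \eqref{e:sup}, its $L^2$ norm over $(0,\ell)$ is $\ell^{1/2}O_k=O_m$.
\end{proof}

The commutant in the next proof is a tangential version of the one in \cite[Section 8]{V}.

\begin{prop}[Tangential propagation]\label{p:tan}
Let $q_0\in T^*Y\setminus o$ lie outside $\WFb^{m-1}(F)$. There are a neighborhood $\omega$ of $q_0$ and constants $C_0,\delta_0$ with the following property. For $q\in\omega\cap\WFb^m(w)$ and $0<\delta<\delta_0$, some $q'\in\WFb^m(w)\cap(\dot\Sigma\cup\cE)$ satisfies \eqref{e:jump}. The same holds with $-H_{r_0}$ in place of $H_{r_0}$.
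\end{prop}

\begin{proof}
Near $q_0$ choose coordinates $(s,\theta)$ on $T^*Y$ with $H_{r_0}=\pa_s$, and translate them so that $q$ is the origin. Constants $C$ below are independent of $q$, $\delta$ and a large parameter $K$. Suppose there is no $q'$, where $C_0$ is a large multiple of $K^2$. By Lemma \ref{l:int}(i), $w$ is then $m$-regular near
\[
E=\{x\le2K\delta,\ |\theta|\le2K^2\delta^2,\ -\delta\le s\le-\delta+\delta^2\}.
\]
Let $\chi_0(t)=e^{-1/t}$ for $t>0$ and $\chi_0=0$ otherwise. Let $\chi_1$ be smooth, equal to $0$ on $(-\infty,0]$, to $1$ on $[1,\infty)$, and positive in between. For $\delta_1\in(\delta/2,\delta)$ put
\[
\vartheta=s+\frac{x^2}{K^2\delta}+\frac{|\theta|^2}{K^4\delta^3},\qquad a=\chi_0'(\delta_1-\vartheta)^{1/2}\chi_1\Big(\frac{s+\delta}{\delta^2}\Big),
\]
and $\st=(\delta_1-\vartheta)^2a^2=\chi_0(\delta_1-\vartheta)\chi_1^2$. On $\supp a$ we have $|s|\le\delta$, $x\le2K\delta$ and $|\theta|\le2K^2\delta^2$. Since $H_r=\pa_s+O(x)$, it follows that $H_r\vartheta\ge1-C(K\delta+K^{-1})\ge3/4$ there, for $K$ large and then $\delta_0$ small. Also
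\[
H_r\st=-a^2H_r\vartheta+e,\quad\supp e\subset E,\qquad\pa_x\st=-\frac{2x}{K^2\delta}a^2 .
\]

Assume that $w$ is $k$-regular near $\supp a$, with $k=m-1/2$, and let $v=\Op(a)w$. Use Lemma \ref{l:flux} with $\ell$ beyond $\supp a$. The symbol $a^2(H_r\vartheta-\frac12)$ is a smooth square, and $a$ divides $\st$. With Lemma \ref{l:apriori} we obtain
\begin{equation}\label{e:pos}
\tfrac14\|v\|^2\le\frac2{K^2\delta}\|hxv'\|\,\|v\|+O_m\|v\|+O_m^2 .
\end{equation}
Next we integrate by parts, with no boundary term by \eqref{e:ode}. Using \eqref{e:h}, $x^2V=O(h^2)$ and Lemma \ref{l:apriori},
\begin{align*}
\|hxv'\|^2&=-\re(h^2x^2v'',v)+h^2\|v\|^2\\
&=(x^2h^2Rv,v)+hO_k^2\le C(K\delta)^2\|v\|^2+O_m^2 .
\end{align*}
So the first term on the right of \eqref{e:pos} is at most $CK^{-1}\|v\|^2+O_m\|v\|$. For large $K$ we conclude that $\|v\|=O_m$.

Thus $w$ is $m$-regular on $\{\vartheta<\delta_1,\ s>-\delta\}$. Together with a neighborhood of $E$, this set covers $\supp a$ for every smaller $\delta_1$. Induction from order $-N$ therefore gives $q\notin\WFb^m(w)$, a contradiction. Reversing $s$ proves the last assertion.
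\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prop}]
Over $X^\circ$ the theorem is standard elliptic regularity and H\"ormander's propagation theorem \cite[Theorem 26.1.4]{H}. The elliptic assertion at $Y$ is Proposition \ref{p:ell}. Let $Z=\WFb^m(w)\setminus\WFb^{m-1}(F)$ and $q_0\in Z\cap T^*Y$. By symmetry, concatenation and Zorn's lemma, it suffices to find a ray $[-\ep,0]\to Z$ ending at $q_0$. We use the approximation scheme of \cite{MS}.

First let $m$ be finite. Fix a small $\delta$, and build a path backwards from $q_0$ as follows. At a boundary point of $Z$ with $r_0\le\delta$, take the $\delta$-jump provided by Proposition \ref{p:tan}. At an interior point of $Z$, or a boundary point with $r_0>\delta$, follow the bicharacteristic backwards until it meets $Y$. This segment lies in $Z$, by Proposition \ref{p:hyp} and H\"ormander's theorem, and so does its endpoint.

Since $\dot\xi$ is bounded, a segment leaving $Y$ with $r_0>\delta$ lasts at least $c\delta^{1/2}$. So there are finitely many steps in bounded time. All speeds are bounded independently of $\delta$, so the path stays in a fixed small neighborhood of $q_0$ for a fixed time $\ep$. Letting $\delta\to0$, Lemma \ref{l:lim} gives the ray.

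If $m=\infty$, then by Lemma \ref{l:int}(i), $q_0$ is a limit of points $q_j\in\WFb^{m_j}(w)\cap(\dot\Sigma\cup\cE)$ with $m_j$ finite. Apply Lemma \ref{l:lim} to rays in $\WFb^{m_j}(w)$ ending at $q_j$.
\end{proof}

\section{Boundary waves}\label{s:waves}

From now on $\mu>0$, and $|\cdot|$ is the absolute value. The function $\psi(\rho)=\rho^{1/2}K_{i\mu}(\rho)$ is real, solves $(L+1)\psi=0$, and decays like $e^{-\rho}$. As $\rho\to0$,
\[
\psi=C\rho^{1/2}\sin\big(\mu\log(\rho/2)-\arg\Gamma(1+i\mu)\big)+O(\rho^{5/2}),\qquad C\ne0 .
\]
So $\psi(x/h)$ satisfies (R) when $\mu\log(2h)+\arg\Gamma(1+i\mu)\in\pi\mathbb Z$. We let $h\to0$ through these values, which correspond to the eigenvalues in \cite{Ca,DR}.

\begin{lemma}\label{l:wkb}
Let $\varphi(y)$ be real or purely imaginary, with $r_0(y,d\varphi)=1$. Work in a flow box of its $g_0$-gradient $Z$ (of $iZ$ in the imaginary case), with transversal $\Gamma$. Given $\alpha\in C_c^\infty(\Gamma)$ and $M\geq1$, there is
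\[
w_h=e^{-\varphi/h}\sum_{j=0}^Mh^ja_j(\rho,y),\qquad\rho=x/h,
\]
which satisfies (R), is supported over the flow-out of $\supp\alpha$, and has $a_0=\alpha_0(y)\psi(\rho)$ with $\alpha_0|_\Gamma=\alpha$. For all $\ep>0$ and all $l,\beta$, locally uniformly in $y$,
\[
|(\rho\pa_\rho)^l\pa_y^\beta a_j|\le C\rho^{1/2-\ep}e^{-(1-\ep)\rho},\qquad
|\pa_y^\beta(e^{\varphi/h}\cP w_h)|\le Ch^{M-1}e^{-(1-\ep)\rho}.
\]
\end{lemma}

\begin{proof}
Taylor expansion in $x=h\rho$ gives
\[
e^{\varphi/h}h^2\cP e^{-\varphi/h}\sim-(L+1)+\sum_{i\ge1}h^iP_i,\quad P_1=2Z+c_1(y)+c_2(y)\rho+b(0,y)\rho^{-1}.
\]
The other $P_i$ are differential operators in $y$ with coefficients polynomial in $\rho$. We solve $(L+1)a_j=f_j:=\sum_{i\ge1}P_ia_{j-i}$ in the form $a_j=\alpha_j(y)\psi+\tilde a_j$, with $\tilde a_0=0$.

The condition $\int f_j\psi\,d\rho=0$ is a linear ordinary differential equation for $\alpha_{j-1}$ along the flow, homogeneous for $j=1$. Solve it with data $\alpha$ on $\Gamma$ for $j=1$, and with zero data otherwise. Let $\tilde\psi$ be a second solution of $(L+1)\tilde\psi=0$, with $\psi\tilde\psi'-\psi'\tilde\psi=1$, and put
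\[
\tilde a_j=\psi\int_0^\rho\tilde\psi f_j+\tilde\psi\int_\rho^\infty\psi f_j .
\]
Inductively, $f_j=O(\rho^{-1/2-\ep}e^{-(1-\ep)\rho})$ for all $\ep>0$. Since $\int_\rho^\infty\psi f_j=-\int_0^\rho\psi f_j$, we get $\tilde a_j=O(\rho^{3/2-\ep}e^{-(1-\ep)\rho})$, with the same bounds for derivatives. So $\tilde a_j$ does not affect (R). Finally take $\alpha_M=0$. Then the only singular term in the remainder, $\rho^{-1}b(0,y)a_M$, is bounded.
\end{proof}

Real phases give ill-posedness, by a duality argument in the tradition of Lax \cite{Lax}.

\begin{proof}[Proof of Theorem \ref{t:ill}]
Center the chart at $p_0$. On $Y$, let $\varphi$ be the real solution of $r_0(y,d\varphi)=1$ that vanishes with $t$ and has the same sign. Then $t=\beta_0\varphi+\beta_1x$ with smooth $\beta_0,\beta_1$, and $|\beta_1|<\beta_0$ at $p_0$ because $dt$ is time-like. Hence, near $p_0$ and for small $\ep$,
\begin{equation}\label{e:cone}
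\varphi+(1-\ep)x\ge c(|\varphi|+x)-Ch\qquad\text{where }t\ge-h .
\end{equation}

Identify $f$ with $F$, and fix a small product neighborhood $O$ of $p_0$ and an integer $N\ge0$. Let $\mathcal B\subset\mathcal F$ be the set of $F$ for which $\cP w=F$ has an admissible solution on $O$ that vanishes in $t<0$ and has $L^2H^{-N}(O)$ norm at most $1$. Countably many multiples of such sets contain every locally solvable $F$. So it suffices to show that the closure of $\mathcal B$ has empty interior.

Take $w_h$ from Lemma \ref{l:wkb}, with $\Gamma=\{\varphi=0\}$, $\alpha(p_0)=1$ and $\supp\alpha$ small. Let $\chi$ be a cutoff in $(x,\varphi)$, equal to $1$ near $(0,0)$, such that $\chi w_h$ is supported in $O$. Let $\chi_2$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. By \eqref{e:cone}, the terms of $\chi_2(t/h)\cP(\chi w_h)$ in which $\chi$ is differentiated are exponentially small. Green's formula gives, for $F\in\mathcal B$,
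\begin{equation}\label{e:dual}
|(F,\chi w_h)|=|(w,\chi_2(t/h)\cP(\chi w_h))|\le C_Mh^{M-1-N}.
\end{equation}
The bound on $(F,\chi w_h)$ persists on the closure of $\mathcal B$.

This closure is convex and symmetric. If it had an interior point, it would contain a ball $\|F\|_{C^k}\le\ep_0$, with $k$ independent of $M$. Let $F_h=F_0(x/h,y/h)$, where $F_0\ge0$ is a bump function supported in $\{x>0,\ dt|_{p_0}>0\}$, on a set where $\psi\ne0$ has one sign. Then $F_h\in\mathcal F$, $\|F_h\|_{C^k}\le Ch^{-k}$ and $|(F_h,\chi w_h)|\ge ch^n$ for small $h$. This contradicts \eqref{e:dual} when $M>n+k+N+1$.
\end{proof}

Imaginary phases give singularities on the boundary.

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Choose coordinates with $q_0=(0,\zeta_0)$ and $\pa_{\zeta_1}r_0(q_0)\ne0$. On a fixed small neighborhood, solve
\[
r_0(y,dS_\ep)=r_0(q_0)-\ep,\qquad S_\ep=\zeta_0\cdot y\ \text{ on }\Gamma=\{y_1=0\},
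\]
smoothly in small $\ep\ge0$, with $dS_0(0)=\zeta_0$. Take $\ep_k\downarrow0$. Apply Lemma \ref{l:wkb} with $\varphi=-i(\ep_k-r_0(q_0))^{-1/2}S_{\ep_k}$, with $M=k+2$, and with $\alpha(0)=1$ and $\supp\alpha\subset\{|y|<\ep_k\}$. Call the result $w_k$, and normalize it by $(\chi w_k,w_k)=1$, where $\chi\ge0$ is a fixed cutoff near the base point. As $h\to0$, $w_k$ concentrates on the cone $\Lambda_k$ generated by the graph of $dS_{\ep_k}$ over the flow-out of $\supp\alpha$. These cones shrink to $\RR_+\gamma$.

Let $B_1,B_2,\ldots\in\Psi^0(Y)$ have compactly supported kernels, wave front sets disjoint from $\RR_+\gamma$, and elliptic sets covering its complement. For each $i$, $\WF'(B_i)$ misses $\Lambda_k$ when $k$ is large. Choose $h=h_k$, successively, so small that each of the following is at most $2^{-k}$:
\begin{itemize}
\item $\|w_k\|_{L^2H^{-1}}$, $\|\cP w_k\|_{L^2H^k}$ and $\|w_k\|_{C^k(x\ge1/k)}$;
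\item $\|B_iw_k\|_{L^2H^k}$, for those $i\le k$ with $\WF'(B_i)\cap\Lambda_k=\emptyset$;
\item $\sum_{l<k}|(\chi w_l,w_k)|$.
\end{itemize}
Then $w=\sum w_k$ is admissible and smooth in $x>0$. Moreover $\WFb^\infty(\cP w)=\emptyset$ and $\WFb^\infty(w)\subset\RR_+\gamma$. We have $(\chi w,w_k)\to1$ while $w_k\to0$ in $L^2H^{-1}$, so $\chi w\notin L^2H^1$. Thus $\WFb^\infty(w)\ne\emptyset$, and by Theorem \ref{t:prop} it equals $\RR_+\gamma$.
\end{proof}

Finally, boundary waves can tunnel into the interior. We show this in a Friedlander-type model, as in \cite{Ph}.

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
For $0\le x<1$ let
\[
\hat g=-dx^2+dt^2-(1-x)^{-1}dy_1^2-(1-x)\,dy_2^2 .
\]
Then $J=1$ and $b=0$. With $\tau$ dual to $t$, let
\[
\Gamma_\pm=\{x>0,\ \tau=\zeta_1>0,\ \zeta_2=0,\ \xi=\pm x^{1/2}\tau\}.
\]
The boundary points with $\tau=\zeta_1>0$ and $\zeta_2=0$ are diffractive. The bicharacteristics tangent there arrive in $\Gamma_+$ and leave in $\Gamma_-$. We construct a solution with $\WF(w)=\Gamma_-$.

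The function $e^{i\tau t+i\eta y_1}\Psi(\eta^{2/3}x)$ is annihilated by $\cP$ if
\[
L\Psi=(\rho+z)\Psi,\qquad\tau^2=\eta^2+\eta^{4/3}z .
\]
Take $z=-M+i\ep$, with $M$ large and $0\le\ep\le M^{-2}$, and put $\sigma=\rho+z$. The Liouville--Green theorem \cite[Chapter 6, \S11]{O} gives a solution, continuous in $\ep$, with
\begin{equation}\label{e:lg}
\Psi=\sigma^{-1/4}e^{-\frac23i\sigma^{3/2}}\big(1+O(\sigma^{-3/2})\big),\qquad|\sigma|\ge1,\ |\arg\sigma|\le\pi/4 .
\end{equation}
The error is uniform in $M$ and $\ep$, since $|\rho|^{-2}\le C|\sigma|^{-2}$ on the paths $\sigma^{3/2}-i\RR_+$. It is holomorphic, so it may be differentiated.

The flux $\Phi=\im(\Psi'\overline\Psi)$ satisfies $\Phi'=-\ep|\Psi|^2$. By \eqref{e:lg} and the equation, on any fixed bounded range of $\rho-M$, the functions $\Psi,\Psi'$ are uniformly bounded and $\Phi\le-1/2$ for large $M$. In particular $\Phi(0+)<0$ if $\ep=0$.

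Now let $\ep=M^{-2}$ and $U=|\Psi|^2$. On $[M/2,M-2]$ we have
\[
U''\ge2|\Psi'|^2+2U\ge4|\Phi| .
\]
Hence $U\ge1$ and $U'\le0$ at $\rho=M-C_1$, for a fixed large $C_1$. It follows that $U\ge\cosh(M-C_1-\rho)$ on $[M/2,M-C_1]$. So $\ep\int_0^MU\to\infty$, and $\Phi(0+)>0$ for large $M$.

By Lemma \ref{l:ode}, $\Phi(0+)$ is continuous in $\ep$, so it vanishes for some $\ep\in(0,M^{-2})$. For this $\ep$, the two coefficients in \eqref{e:exp} have real ratio. Thus $\Psi\sim C\rho^{1/2}\sin(\mu\log\rho+\theta)$ with $\theta$ real. Choose $\eta$ such that
\[
\tfrac23\mu\log\eta+\theta\in\pi\mathbb Z,\qquad1\le\ep\eta^{1/3}\le e^{\pi/(2\mu)} .
\]
Then $w_M=\eta^{1/6}e^{i\tau t+i\eta y_1}\Psi(\eta^{2/3}x)$ satisfies (R). Since $\eta^{1/3}\ge M^2$, we have $\tau/\eta\to1$ for the root with positive real part, and $\im\tau$ is bounded.

By \eqref{e:lg}, on compact subsets of $x>0$ we have $w_M=e^{i\eta S_M}a_M$. Here $S_M$ is real and tends to $t+y_1-\frac23x^{3/2}$ in $C^\infty$, while $a_M$ is bounded in $C^\infty$ and bounded away from $0$. Also $\ep\int_0^{\eta^{2/3}}|\Psi|^2=-\Phi(\eta^{2/3})$ is bounded. So the $w_M$ are bounded in $L^2_{\rm loc}$ up to $Y$.

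Choose $M_k$ with $\eta_{k+1}\ge\eta_k^2$, and let $w=\sum\eta_k^{-1}w_{M_k}$. This is an admissible solution of $\cP w=0$, and $\WF(w)\subset\Gamma_-$ by non-stationary phase. For any nonzero cutoff $\chi\ge0$ in $x>0$, non-stationary phase also gives $|(\chi w,w_{M_k})|\ge c\eta_k^{-1}$ for large $k$. So $\chi w$ is not smooth. As $\Gamma_-$ contains exactly one direction over each point, $\WF(w)=\Gamma_-$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} K. M. Case, \emph{Singular potentials}, Phys. Rev. 80 (1950), 797--806.
\bibitem{DM} C. Dappiaggi and A. Marta, \emph{A generalization of the propagation of singularities theorem on asymptotically anti-de Sitter spacetimes}, arXiv:2006.00560.
\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.
\bibitem{DR} J. Derezi\'nski and S. Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, arXiv:1604.03340.
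\bibitem{GW} O. Gannot and M. Wrochna, \emph{Propagation of singularities on AdS spacetimes for general boundary conditions and the holographic Hadamard condition}, arXiv:1812.06564.
\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.
\bibitem{Hol} G. Holzegel, \emph{Well-posedness for the massive wave equation on asymptotically anti-de Sitter spacetimes}, arXiv:1103.0710.
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{IW} A. Ishibashi and R. M. Wald, \emph{Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime}, arXiv:hep-th/0402184.
\bibitem{KLSS} D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, \emph{Conformality lost}, arXiv:0905.4752.
\bibitem{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.
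\bibitem{MS} R. B. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary value problems I}, Comm. Pure Appl. Math. 31 (1978), 593--617.
\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Ph} H. Pham, \emph{A simple diffractive boundary value problem on an asymptotically anti-de Sitter space}, arXiv:1110.3101.
\bibitem{V} A. Vasy, \emph{The wave equation on asymptotically anti de Sitter spaces}, Anal. PDE 5 (2012), 81--144; arXiv:0911.5440.
\bibitem{W} C. M. Warnick, \emph{The massive wave equation in asymptotically AdS spacetimes}, arXiv:1202.3445.
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
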